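\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\age{\operatorname{age}}
\def\Conj{\operatorname{Conj}}
\def\Prob{\operatorname{Prob}}
\def\HH{\widetilde H}
\newcommand{\av}[2]{\left\langle #1\right\rangle_{#2}}

\begin{document}

\title[Hirzebruch classes and Adams operations]
{Positivity of Hirzebruch classes of quotient singularities and Adams operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donten-Bury and Weber observed a positivity property of the local equivariant Hirzebruch class of quotient singularities $\C^n/G$. They left open whether it always holds and what it means. We show that it fails in general and that it is governed by the Adams operations. For a finite group $\Gamma$, all linear quotients by the groups $\Gamma\times A$, with $A$ abelian, are stably positive if and only if the Adams operations of $\Gamma$ send characters to characters. In particular every non-nilpotent group gives a counterexample. We also construct a quotient with a projective crepant resolution such that positivity fails both for the singularity and for the resolution. The smallest dimension of a non-positive quotient singularity is three.
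\end{abstract}
\maketitle

\section{Introduction}

The McKay correspondence expresses geometric invariants of a quotient singularity $X=\C^n/G$, and of its crepant resolutions, in terms of the finite group $G$. One such invariant is the Hirzebruch class of Brasselet, Sch\"urmann and Yokura \cite{BSY}. Its equivariant version \cite{We}, taken with respect to the scalar action of $\C^*$ and localized at the origin, is a rational function $H(y,T)$. Donten-Bury and Weber \cite{DBW} identified this function with the extended Molien series of $G$. Using the work of Borisov and Libgober \cite{BL}, they also wrote the class $\HH(y,T)$ of a crepant resolution as a sum of Molien series of centralizers.

Local Hirzebruch classes tend to be positive: after the substitution
$$T=1+S\,,\qquad y=-1-\delta$$
the numerator has nonnegative coefficients. The phenomenon was found by Weber \cite{We}. He proved it for simplicial toric singularities, hence for quotients by abelian groups, and expected it to hold for varieties with a sufficiently good resolution \cite[\S3]{We}. Rychlewicz \cite{Ry} extended the theorem to all toric varieties. Donten-Bury and Weber \cite[\S7]{DBW} proved positivity for symplectic quotients and checked it in many examples. They also proved, for every finite group, the positivity of the Chern-Schwartz-MacPherson class, which is a limit of the Hirzebruch class. Two questions remained. Is the Hirzebruch class of every quotient singularity positive? Which property of the singularity does positivity express?

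We answer the first question in the negative and give an answer to the second one for quotients. The relevant property comes from representation theory. For a character $\chi$ of a finite group the Adams operations
$$\psi^k\chi(g)=\chi(g^k)$$
produce virtual characters. For abelian groups these are true characters. We show that this fact alone implies a stable form of positivity. Conversely, a single negative multiplicity in some $\psi^k\chi$ can be magnified until it determines the sign of the whole Hirzebruch class. This is done by enlarging the representation and multiplying the group by a cyclic group. Thus a group which never gives a counterexample has to be nilpotent. The symplectic quotients are positive for a different reason, the self-duality of the representation.

\medskip
The paper is organized as follows.
\begin{itemize}
\item In Section \ref{sec-main} we recall the formulas of \cite{DBW} and state the theorems.
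\item In Section \ref{sec-values} positivity is translated into inequalities for the values of the Molien series.
\item Theorem \ref{th-adams}, which relates positivity to the Adams operations, is proved in Sections \ref{sec-adams} and \ref{sec-cone}.
\item Theorem \ref{th-crepant} shows that a crepant resolution does not guarantee positivity, not even for the class of the resolution. The proof is in Section \ref{sec-crepant}.
\item Theorem \ref{th-dim} concerns small dimensions. It is proved in Section \ref{sec-low}.
\item In Section \ref{sec-final} we discuss self-dual representations and the problems which are left open.
\end{itemize}

\section{The main results}\label{sec-main}

Let $G\subset GL(V)$ be a finite group, $V=\C^n$. We write $\av{f}{G}$ for the average of a function $f$ over $G$, and $\mu_m\subset\C^*$ for the group of $m$-th roots of unity. Homogeneous generators of the ring of invariants embed $X=V/G$ equivariantly in a representation of $\C^*$. Let $H_G(y,T)$ be the equivariant Hirzebruch class of $X$, pushed forward to this representation and divided by the Euler class of the origin. Here $T=e^{-t}$, where $t$ generates $H^2_{\C^*}(pt)$. By \cite[Theorem 1]{DBW}
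\begin{equation}\label{eq-H}
H_G(y,T)=\av{\frac{\det(1+yTg)}{\det(1-Tg)}}{G}.
\end{equation}
If $h$ has the eigenvalues $e^{2\pi i\alpha_j}$ with $\alpha_j\in[0,1)$, then $\age(h)=\sum\alpha_j$. For $G\subset SL(V)$ let
\begin{equation}\label{eq-Htilde}
\HH_G(y,T)=\sum_{[h]\in\Conj(G)}(-y)^{\age(h)}
\av{\frac{\det(1+yTg_{|V^h})}{\det(1-Tg_{|V^h})}}{C(h)},
\end{equation}
where $C(h)$ is the centralizer of $h$. If $Y\to X$ is a crepant resolution, then $\HH_G$ is the push-forward of the equivariant Hirzebruch class of $Y$, divided by the same Euler class. See \cite[\S6]{DBW}, which is based on \cite{BL,Wae}.

We say that $H_G$ (or $\HH_G$) is \emph{positive} if for some positive integers $w_1,\dots,w_r$ the product
\begin{equation}\label{eq-pos}
\prod_{i=1}^r(T^{w_i}-1)\cdot H_G(y,T)
\end{equation}
is a polynomial in $S=T-1$ and $\delta=-1-y$ with nonnegative coefficients. Up to an overall sign this is the property considered in \cite[\S7]{DBW}. In \cite{We} the numbers $w_i$ are the weights of the ambient space. We allow any $w_i$, so our counterexamples apply to every embedding.

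We say that $H_G$ is \emph{stably positive} if the Hirzebruch class of $X\times\C^N=(V\oplus\C^N)/G$ is positive for some $N\geq0$. A class which takes a negative value in the quadrant $S>0$, $\delta>0$ is neither positive nor stably positive.

\begin{theorem}\label{th-adams}
For a finite group $\Gamma$ the following conditions are equivalent.
\begin{enumerate}
\item For every character $\chi$ of $\Gamma$ and every $k\geq1$ the function $\psi^k\chi$ is a character.
\item For every finite abelian group $A$ and every embedding $\Gamma\times A\subset GL_n(\C)$ the class $H_{\Gamma\times A}$ is stably positive.
\end{enumerate}
If (1) fails, then there is a cyclic group $A$ and an embedding $\Gamma\times A\subset SL_n(\C)$ such that both $H_{\Gamma\times A}$ and $\HH_{\Gamma\times A}$ are negative at some point with $S>0$, $\delta>0$. This happens whenever $\Gamma$ is not nilpotent or has a non-abelian Sylow $2$-subgroup.
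\end{theorem}

The quotients constructed in the proof need not have crepant resolutions. The next theorem gives examples which do. Let $Q_8\subset SL_2(\C)$ be the quaternion group.

\begin{theorem}\label{th-crepant}
Let $m\geq40$ and let $G\subset SL(\C^2\oplus\C^m)$ be generated by $Q_8$, acting on the first summand, and by $(i\cdot Id_2,\;e^{\pi i/m}\cdot Id_m)$. Then $\C^{m+2}/G$ has a projective crepant resolution, and
$$H_G(-2,2)<0\,,\qquad \HH_G(-2,2)<0\,.$$
Hence neither the Hirzebruch class of the singularity nor that of its crepant resolution is positive.
\end{theorem}

\begin{theorem}\label{th-dim}
The class $H_G$ is positive for all finite subgroups of $GL_2(\C)$ and of $SL_3(\C)$. It is not positive for $A_5\times\mu_{195}\subset GL_3(\C)$, where $A_5\subset SO_3$ is the icosahedral group and $\mu_{195}$ acts by scalars. It is not positive for some finite subgroup of $SL_5(\C)$.
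\end{theorem}

\section{Positivity and the values of the Molien series}\label{sec-values}

We will use the variables
$$x=-y=1+\delta\,,\qquad u=1/T\,.$$
The quadrant $S>0$, $\delta\geq0$ becomes the region $0<u<1$, $x\geq1$. Suppose that $g$ acts on a space $E$ with the eigenvalues $a_j$, which are roots of unity. Set
$$R_E(g)=\frac{\det(x-ug)}{\det(1-ug)}=\prod_j\left(1+\frac{\delta}{1-ua_j}\right).$$
After replacing $g$ by $g^{-1}$ the formulas (\ref{eq-H}) and (\ref{eq-Htilde}) read
\begin{equation}\label{eq-R}
H_G=\av{R_V}{G}\,,\qquad
\HH_G=\sum_{[h]\in\Conj(G)}x^{\age(h)}\av{R_{V^h}}{C(h)}\,.
\end{equation}
Write $H_G=\sum_{k=0}^nc_k(u)\,\delta^k$. The real rational function $c_k(u)$ is the average of the $k$-th elementary symmetric function of the numbers $1/(1-ua_j)$. In particular $c_k(0)=\binom nk$ and $c_0=1$, while $c_n(u)$ is the classical Molien series.

\begin{remark}\rm
If $\chi$ is the character of $V$, then $c_1(u)=\sum_{k\geq0}\av{\psi^k\chi}{G}u^k$. Thus the first order term of the Hirzebruch class at $y=-1$ is the generating series of the higher Frobenius-Schur indicators of $V$.
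\end{remark}

We need the one variable case of P\'olya's theorem \cite[Theorem 56]{HLP}. Suppose that a real polynomial $f(s)$ of degree $d$ is strictly positive on $[0,\infty)$. Then for all large $N$ the $d+N+1$ coefficients of $(1+s)^Nf(s)$ are strictly positive.

\begin{proposition}\label{prop-values}
Let $G\subset GL_n(\C)$ be a finite group.
\begin{enumerate}
\item $H_G$ is positive if and only if $c_k(u)>0$ for $0\leq k\leq n$ and $0<u<1$.
\item $H_G$ is stably positive if and only if $H_G>0$ for $\delta\geq0$ and $0<u<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $H_G$ is positive, then the coefficient of $\delta^k$ in (\ref{eq-pos}) is a nonzero polynomial in $S$ with nonnegative coefficients. Hence $c_k>0$ for $S>0$.

For the converse note that $(T^{|G|}-1)^nc_k(1/T)$ is a polynomial in $S$. By the assumption it is a power of $S$ times a polynomial which is strictly positive on $[0,\infty)$. We apply P\'olya's theorem with $s=S/2$. For large $N$ and all $k$ the product with $(T^2-1)^N=S^N(2+S)^N$ has nonnegative coefficients.

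(2) Let $s=\delta/(1-u)$. The class of $X\times\C^N$ is $(1+s)^NH_G$, so the condition is necessary by (1). To show that it is sufficient we write
$$H_G=f_u(s)=\av{\prod_{j=1}^n\left(1+s\,\frac{1-u}{1-ua_j}\right)}{G}.$$
The coefficients of $f_u$ extend continuously to $u\in[0,1]$, with
$$f_0(s)=(1+s)^n\,,\qquad f_1(s)=\av{(1+s)^{\dim V^g}}{G}\,.$$
For $u<1$ the coefficient of $s^n$ is $(1-u)^nc_n(u)>0$. Therefore every $f_u$ with $u\in[0,1]$ has degree $n$ and is strictly positive on $[0,\infty)$.

Let $I_N\subset[0,1]$ consist of those $u$ for which all $n+N+1$ coefficients of $(1+s)^Nf_u(s)$ are strictly positive. The sets $I_N$ are open and increasing, and they cover $[0,1]$ by P\'olya's theorem. Hence $I_N=[0,1]$ for some $N$. By (1) the class of $X\times\C^N$ is positive.
\end{proof}

\section{Adams operations}\label{sec-adams}

We say that the Adams operations of a group are \emph{effective} if the group satisfies condition (1) of Theorem \ref{th-adams}. This property passes to quotient groups. It also passes to direct products, since $\psi^k$ is a ring homomorphism. Abelian groups have it.

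\subsection{Effectivity implies stable positivity}
The following proposition, applied to $G=\Gamma\times A$, gives the implication $(1)\Rightarrow(2)$ of Theorem \ref{th-adams}.

\begin{proposition}\label{prop-effective}
If the Adams operations of $G\subset GL_n(\C)$ are effective, then $H_G\geq x^n$ for $x\geq1$ and $0<u<1$. In particular $H_G$ is stably positive.
\end{proposition}

\begin{proof}
Let $\chi$ be the character of $V$. Expanding the logarithms of both determinants we find
$$R_V=x^n\exp\left(\sum_{k=1}^\infty\left(1-x^{-k}\right)\frac{u^k}{k}\,\psi^k\chi\right).$$
The series converges absolutely and its numerical coefficients are nonnegative. So the exponential is equal to $1$ plus a nonnegative combination of products of the characters $\psi^k\chi$. The average of a character is nonnegative, which gives the inequality. The last claim follows from Proposition \ref{prop-values}.
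\end{proof}

\subsection{Groups with effective Adams operations}
The next statement is elementary character theory. We include a proof for completeness.

\begin{proposition}\label{prop-nilpotent}
If the Adams operations of $\Gamma$ are effective, then $\Gamma$ is nilpotent and its Sylow $2$-subgroup is abelian.
\end{proposition}

\begin{proof}
Fix a prime $p$. Let $k$ be the largest divisor of $|\Gamma|$ prime to $p$, and let $\chi$ be the regular character. The kernel of the character $\psi^k\chi$ is the set $\{g:g^k=1\}$ of all elements of order prime to $p$. Hence this set is a normal subgroup. So $\Gamma$ has a normal $p$-complement for every $p$, and it is nilpotent.

The Sylow $2$-subgroup is now a quotient of $\Gamma$. Suppose that it is not abelian and let $Q$ be its smallest non-abelian quotient. The quotient of $Q$ by a central subgroup of order two is abelian. Hence $[Q,Q]=\{1,z\}$ with $z$ central, and all squares in $Q$ are central.

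Let $\chi$ be an irreducible character of $Q$ of degree $d>1$ and let $\omega$ be its central character. Then $\omega(z)=-1$ and $\psi^2\chi(g)=d\,\omega(g^2)$. This is a character of degree $d$ and of constant absolute value $d$, so $Q$ acts by scalars in the corresponding representation. Thus $g\mapsto\omega(g^2)$ is a homomorphism. But $(gh)^2=g^2h^2z$ when $g$ and $h$ do not commute, a contradiction.
\end{proof}

\begin{remark}\rm
There are many non-abelian groups with effective Adams operations. If $\Gamma$ has prime exponent, then $\psi^k\chi$ is a Galois conjugate of $\chi$ or a multiple of the trivial character. If $\Gamma$ is a $p$-group of nilpotency class less than $p$, then by the orbit method \cite{BS} its irreducible characters are
$$\chi_O(\exp v)=|O|^{-1/2}\sum_{f\in O}f(v)\,,$$
where $O$ is an orbit of $\Gamma$ on the characters of the additive group of its Lie ring. The virtual character $\psi^k\chi_O$ is a positive multiple of the character attached to the orbit $\{f^k:f\in O\}$. So Proposition \ref{prop-effective} applies to all representations of these groups.
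\end{remark}

\section{Adding a Veronese cone}\label{sec-cone}

The class $H_G$ is the multiplicity of the trivial character in the class function $R_V$. A negative multiplicity in $\psi^k\chi$ usually affects only the other characters. We describe a construction which transfers it to the trivial one.

\subsection{The construction}
Let $K\subset SL(U)$ be a finite group and let $\theta:K\to\mu_e$ be a homomorphism. Define the twisted series
$$H_K^\theta=\av{\theta R_U}{K}\,,\qquad
\HH_K^\theta=\sum_{\substack{[h]\in\Conj(K)\\ \theta(h)=1}}x^{\age(h)}\av{\theta R_{U^h}}{C(h)}\,.$$
The averages are Molien series of semi-invariants, so they are real for real $x$ and $u$. Let $r$ be a positive multiple of $e$. For $M\geq1$ put $m=rM$ and
$$G_M=\{(g,\lambda)\in K\times\C^*\;:\;\lambda^M=\theta(g)\}\,.$$
This group acts on $U\oplus\C^m$, with $\lambda$ acting on $\C^m$ as a scalar. It is contained in $SL(U\oplus\C^m)$, because $\lambda^m=\theta(g)^r=1$. Geometrically, we divide by $K$ the product of $U$ and the Veronese cone $\C^m/\mu_M$.

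\begin{proposition}\label{prop-cone}
Fix real numbers $x=1+\delta>1$ and $0<u<1$ such that
\begin{equation}\label{eq-mean}
\frac{\delta u}{(1-u)(x-u)}=\frac1r\,.
\end{equation}
There are numbers $\kappa_M>0$ such that at the point $(x,u)$
$$\lim_{M\to\infty}H_{G_M}/\kappa_M=H^\theta_K\,,\qquad
\lim_{M\to\infty}\HH_{G_M}/\kappa_M=\HH^\theta_K\,.$$
\end{proposition}

\begin{proof}
Let $Z=\frac{x-u}{1-u}=x+\delta u+\delta u^2+\cdots$. Consider the random variable which is equal to $0$ with probability $x/Z$ and to $d\geq1$ with probability $\delta u^d/Z$. Its mean is the left side of (\ref{eq-mean}). Let $D$ be the sum of $m$ independent copies of this variable. Then $D$ has mean $M$ and
$$R_{\C^m}(\lambda)=\left(\frac{x-u\lambda}{1-u\lambda}\right)^m=Z^m\sum_{d\geq0}\Prob(D=d)\,\lambda^d\,.$$
Our variable takes every nonnegative integer value and has a finite exponential moment. By the local limit theorem and the large deviation bound \cite[\S3.5, \S2.7]{Du} there are constants $c,\gamma>0$ such that for large $M$
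\begin{equation}\label{eq-prob}
\Prob(D=M)\geq c/\sqrt m\,,\qquad\Prob(|D-M|\geq M)\leq \exp(-\gamma m)\,.
\end{equation}
We set $\kappa_M=Z^m\Prob(D=M)$.

The average of $\lambda^d$ over the solutions of $\lambda^M=\theta(g)$ is $\theta(g)^l$ if $d=lM$, and it is zero if $M$ does not divide $d$. Let $h\in\ker\theta$. The element $(h,1)\in G_M$ has the fixed space $U^h\oplus\C^m$, and its centralizer is the preimage of $C(h)\subset K$. Hence
$$\av{R_{U^h\oplus\C^m}}{C(h,1)}=Z^m\sum_{l\geq0}\Prob(D=lM)\av{\theta^lR_{U^h}}{C(h)}\,.$$
The averages on the right are bounded by $Z^{\dim U}$. By (\ref{eq-prob}) the terms with $l\neq1$ contribute $o(\kappa_M)$. So the left side divided by $\kappa_M$ tends to $\av{\theta R_{U^h}}{C(h)}$. For $h=1$ this is the first claim.

The conjugacy classes of the elements $(h,1)$ correspond to the classes of $K$ contained in $\ker\theta$. In the limit they give $\HH_K^\theta$. There are at most $|K|M$ other classes. For each of them $\lambda\neq1$, so the fixed space is contained in $U$, and the age is at most $m+\dim U$. Their total contribution to (\ref{eq-R}) is $O(Mx^m)$. This is $o(\kappa_M)$, since $x<Z$.
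\end{proof}

\subsection{Proof of Theorem \ref{th-adams}}
By Propositions \ref{prop-effective} and \ref{prop-nilpotent} it remains to construct the negative example when condition (1) fails. In that case some virtual character $\psi^k\chi$ has a negative multiplicity. So there are representations $W$ and $W'$ of $\Gamma$, with characters $\chi$ and $\chi'$, such that
\begin{equation}\label{eq-negative}
\av{\psi^k\chi\cdot\chi'}{\Gamma}<0\,.
\end{equation}
We will choose $K$ and $\theta$ so that this number controls the lowest term in $u$ of both twisted series.

Take a prime $e>(k+1)(2k+3)$ and an integer $a\geq0$ such that
$$\dim W+(k+2)\dim W'+(2k+3)a\equiv0\pmod e\,.$$
Let $U_0$ be the sum of the one dimensional representation $\det(W\oplus W')^{-1}$ and $2N$ copies of the regular representation of $\Gamma$. The number $N\geq1$ will be fixed later. Let $K=\Gamma\times\mu_e$ act on
$$U=W\oplus W'\oplus\C^a\oplus U_0\,,$$
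where $\Gamma$ acts trivially on $\C^a$, and $\tau\in\mu_e$ acts on the four summands by the scalars $\tau$, $\tau^{k+2}$, $\tau^{2k+3}$ and $1$. The action is faithful and has determinant one. Set $\theta(g,\tau)=\tau^{-(2k+2)}$. Then $\ker\theta=\Gamma$.

For a representation $E$ of $\Gamma$, or of a subgroup, write $R_E=\sum_{d\geq0}r^E_d\,u^d$. The coefficients are polynomials in $\delta$, and
\begin{equation}\label{eq-rd}
r_0^E=x^{\dim E}\,,\qquad r_d^E=\delta\,\psi^d\chi_E+O(\delta^2)\quad\text{for }d\geq1\,.
\end{equation}
Let $h\in\Gamma$. We expand $R_{U^h}$ as a product of four series. The average of $\theta R_{U^h}$ over $\mu_e$ retains the terms of the degrees $(d_1,d_2,d_3,d_4)$ with
$$d_1+(k+2)d_2+(2k+3)d_3\equiv2k+2\pmod e\,.$$
If $d_1+d_2+d_3+d_4\leq k+1$, then both sides are smaller than $e$, so they are equal. This forces $d_3=0$ and $d_2\leq1$. The case $d_2=0$ would give $d_1=2k+2>k+1$. The only solution is therefore $(k,1,0,0)$, and
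$$\av{\theta R_{U^h}}{C_\Gamma(h)\times\mu_e}=x^{a+\dim U_0^h}\,B_h\,u^{k+1}+O(u^{k+2})\,,$$
where
$$B_h=\av{r_k^{W^h}\,r_1^{(W')^h}}{C_\Gamma(h)}\,.$$
The polynomials $B_h$ in $\delta$ do not depend on $N$. By (\ref{eq-rd})
$$B_1=\delta^2\av{\psi^k\chi\cdot\chi'}{\Gamma}+O(\delta^3)\,.$$

We choose the remaining parameters in the order $\delta$, $N$, $u$, $M$. First, by (\ref{eq-negative}), we fix $\delta>0$ such that $B_1<0$. Then the coefficient of $u^{k+1}$ in $H_K^\theta$ is negative. The corresponding coefficient of $\HH_K^\theta$ is
$$x^{a+\dim U_0}\sum_{[h]\in\Conj(\Gamma)}x^{\age(h)-\dim(U_0/U_0^h)}\,B_h\,.$$
On the regular representation the age of $h\neq1$ is strictly smaller than the codimension of its fixed space. Hence the exponents of the terms with $h\neq1$ tend to $-\infty$ as $N\to\infty$. We fix $N$ so large that the sum is negative.

Now $H_K^\theta<0$ and $\HH_K^\theta<0$ for all sufficiently small $u>0$. The left side of (\ref{eq-mean}) is continuous and positive, and it tends to $0$ with $u$. So we can choose such a small $u$ for which (\ref{eq-mean}) holds with $r$ a multiple of $e$. By Proposition \ref{prop-cone} both $H_{G_M}$ and $\HH_{G_M}$ are negative at $(x,u)$ for large $M$.

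Finally, $\theta$ restricted to $\mu_e$ is an automorphism. Hence $(g,\tau,\lambda)\mapsto(g,\lambda)$ is an isomorphism $G_M\simeq\Gamma\times\mu_{eM}$. \qed

\section{Hirzebruch class of a crepant resolution}\label{sec-crepant}

We prove Theorem \ref{th-crepant}. Let $\xi=e^{\pi i/m}$. Since $-Id_2\in Q_8$, the group $G$ is the union of two cosets
$$G=(Q_8\times\mu_m)\;\cup\;(iQ_8\times\xi\mu_m)\,.$$

\subsection{The resolution}
We use a local version of the Kummer construction of Cynk and Hulek \cite[Prop.~2.1]{CH}. Let $Y_1$ be the minimal resolution of the Du Val singularity $\C^2/Q_8$. Let $Y_2$ be the total space of $\mathcal O_{\P^{m-1}}(-m)$, which is a crepant resolution of $\C^m/\mu_m$.

The scalar $i$ induces an involution of $Y_1$ which changes the sign of the symplectic form. At each fixed point its eigenvalues are $1$ and $-1$, so the fixed locus is a smooth divisor. The scalar $\xi$ acts on $Y_2$ as the multiplication by $-1$ in the fibers and fixes the zero section.

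The product involution $\iota$ of $Y_1\times Y_2$ preserves the volume form, and its fixed locus is smooth of pure codimension two. Hence $(Y_1\times Y_2)/\iota$ has only transversal $A_1$ singularities. Blowing them up we obtain a smooth variety $Y$, on which the volume form is regular and nowhere zero. The map $Y\to\C^{m+2}/G$ is a projective, $\C^*$-equivariant crepant resolution.

\subsection{The class of the singularity}
We evaluate (\ref{eq-R}) at $x=2$, $u=1/2$. For $g\in SL_2(\C)$ we have $\det(x-ug)=x\det(1-ug)+\delta(x-u^2)$. The Molien series of $Q_8$ is $(1+u^6)/(1-u^4)^2$. Therefore
$$F(u):=\av{R_{\C^2}}{Q_8}=x+\delta(x-u^2)\frac{1+u^6}{(1-u^4)^2}\,.$$
The average over $iQ_8$ is $F(iu)$. At our point $F(u)=\frac{905}{225}$ and $F(iu)=\frac{1017}{225}$. Write
$$\left(\frac{2-v}{1-v}\right)^m=\sum_{d\geq0}b_dv^d\,,\qquad
B^+=\sum_{l\text{ even}}\frac{b_{lm}}{2^{lm}}\,,\qquad
B^-=\sum_{l\text{ odd}}\frac{b_{lm}}{2^{lm}}\,.$$
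All $b_d$ are positive. The averages of $R_{\C^m}$ over $\mu_m$ and $\xi\mu_m$ are $B^++B^-$ and $B^+-B^-$. We obtain
\begin{equation}\label{eq-HG}
H_G(-2,2)=\frac{961}{225}\,B^+-\frac{56}{225}\,B^-\,.
\end{equation}

We have $b_0=2^m$ and $\sum b_d(3/4)^d=5^m$. Moreover $2^{-d}\leq(4/9)^m(3/4)^d$ for $d\geq2m$. Hence
\begin{equation}\label{eq-Bplus}
B^+\leq2^m+(20/9)^m\,.
\end{equation}
On the other hand, expanding $\left(2+\frac v{1-v}\right)^m$ and using the Cauchy-Schwarz inequality,
$$b_m=\sum_{j=0}^{m-1}\binom m{j+1}\binom{m-1}{j}2^{m-1-j}
\geq\sum_{j=0}^{m-1}\binom{m-1}{j}^2\,2^{m-1-j}\geq\frac{(1+\sqrt2)^{2(m-1)}}{m}\,.$$
Since $(1+\sqrt2)^2>5.8$, this gives
\begin{equation}\label{eq-Bminus}
\frac{56}{225}\,B^-\geq\frac{56}{225}\cdot\frac{2.9^m}{5.8\,m}\geq\frac{2.9^m}{24\,m}\,.
\end{equation}

\subsection{The class of the resolution}
We add the nontrivial conjugacy classes. Four of them lie in $Q_8\times\{1\}$. Each has age $1$ and the fixed space $\C^m$. Its centralizer contains $(i,\xi)$, so it acts on $\C^m$ through the whole of $\mu_{2m}$. These classes contribute $4\cdot2B^+$.

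The other classes consist of elements $(g,\xi^j)$ with $0<j<2m$, and there are eight such elements for each $j$. The fixed space of such an element lies in $\C^2$. If its dimension is $d$, then the age is at most $j/2+2-d$, and $|R|\leq3^d$ on the fixed space. So its class contributes at most $9\cdot2^{j/2}$. The total is at most $72\cdot2^m/(\sqrt2-1)<174\cdot2^m$.

By (\ref{eq-HG}), (\ref{eq-Bplus}) and (\ref{eq-Bminus}), both $H_G(-2,2)$ and $\HH_G(-2,2)$ are bounded above by
$$12.3\left(2^m+(20/9)^m\right)+174\cdot2^m-\frac{2.9^m}{24\,m}\,.$$
For $m\geq40$ we have $2^m<0.015\cdot(20/9)^m$. Also $2.9>1.3\cdot(20/9)$. Hence the bound is smaller than
$$(20/9)^m\left(16-\frac{1.3^m}{24\,m}\right).$$
The sequence $1.3^m/(24m)$ is increasing for $m\geq40$ and exceeds $37$ for $m=40$. This proves Theorem \ref{th-crepant}. \qed

\section{Quotients of small dimension}\label{sec-low}

We prove Theorem \ref{th-dim} by means of Proposition \ref{prop-values}(1).

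\subsection{Surfaces and Gorenstein threefolds}
Let $0<u<1$. The functions $c_0$ and $c_n$ are always positive. So is $c_1$, because $1/(1-ua)$ has positive real part for $|a|=1$. This settles the case $n\leq2$.

For $G\subset SL_3(\C)$ it remains to consider $c_2$. Let $z=\alpha+i\beta$ be the trace of $g$. Then $c_2(u)$ is the average of
$$\frac{3-uz}{\det(1-ug)}=\frac{3-uz}{1-uz+u^2\bar z-u^3}\,.$$
We multiply the numerator by the conjugate of the denominator. The real part of the product is
$$(1-u)(3-u\alpha)(1+u+u^2-u\alpha)+u^2(1+u)\beta^2\,.$$
It is positive, since $\alpha\leq3$. Hence $c_2(u)>0$.

\subsection{The icosahedral group}
Let $\sum\sigma_du^d$ be the function $c_2$ of $A_5\subset SO_3$. A pair of eigenvalues $a$, $b$ of an element contributes $\sum_{p+q=d}a^pb^q$ to the coefficient of $u^d$. Suppose that $15$ divides $d$. The contributions of the elements are
\begin{itemize}
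\item $3(d+1)$ for the identity,
\item $(-1)^d(d+1)+1+(-1)^d$ for each of the $15$ involutions,
\item $3$ for each of the $44$ elements of order $3$ or $5$.
\end{itemize}
Thus $\sigma_d=2-d/5$ for odd $d$, and $\sigma_d=3+3d/10$ for even $d$.

Let $M$ be an odd multiple of $15$ and set $w=u^M$. Averaging over the scalars $\mu_M$ retains the degrees divisible by $M$. So for $G=A_5\times\mu_M$
$$c_2(u)=\sum_{l\geq0}\sigma_{lM}w^l=\frac{3+2w}{1-w^2}-M\,\frac{w(1-3w+w^2)}{5(1-w^2)^2}\,.$$
For $w=1/5$ this is $\frac{85}{24}-\frac{11M}{576}$, which equals $-\frac{35}{192}$ for $M=195$.

\subsection{A Gorenstein fivefold}
For a monomial matrix $g$ let $\pi(g)$ be the product of its nonzero entries. The map $\pi$ is multiplicative. Let $M=200$ and let $q$ be a multiple of $2M$. Let $G\subset SL_5(\C)$ consist of the block matrices $(g_1,g_2,\zeta^{-2})$ such that
\begin{itemize}
\item $g_1$, $g_2$ are monomial $2\times2$ matrices with nonzero entries in $\mu_q$, and $\pi(g_1)=\pi(g_2)=\zeta$,
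\item either both are diagonal and $\zeta^M=1$, or both are antidiagonal and $\zeta^M=-1$.
\end{itemize}
Choose $u$ so that $w=u^{M/2}=0.9$. The number $2c_2(u)$ is the sum of two averages, over the diagonal and over the antidiagonal elements.

For a diagonal element with a given $\zeta$ the first entries of $g_1$ and $g_2$ run independently over $\mu_q$. When $q\to\infty$, the averages over $\mu_q$ tend to integrals over the circle. Each of the two pairs of eigenvalues within a block gives $1/(1-w^4)$. Each of the four pairs from different blocks gives $1$, and each of the four pairs containing $\zeta^{-2}$ gives $1/(1-w)$. The sum is smaller than $50$. We fix $q$ for which the diagonal average is smaller than $50$.

For an antidiagonal element put $z=1/(1-\zeta u^2)$ and $z'=1/(1-\zeta^{-2}u)$. Then
$$R_{\C^5}=\left(1+(2\delta+\delta^2)z\right)^2(1+\delta z')\,,$$
and the coefficient of $\delta^2$ is $2z+4z^2+4zz'$. The average of $\zeta^d$ over the solutions of $\zeta^M=-1$ is $(-1)^l$ for $d=lM$ and zero otherwise. Summing geometric series we find
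$$\langle z\rangle=\frac1{1+w^4}\,,\qquad
\langle z^2\rangle=\frac1{1+w^4}-\frac{Mw^4}{(1+w^4)^2}\,,$$
$$\langle zz'\rangle=\frac1{1-u^5}\left(\frac1{1+w^4}-\frac w{1+w}\right)\leq\frac{M/2}{(1+w^4)(1+w)}\,.$$
In the last step we used $(1-w^5)/(1-u^5)\leq M/2$. The antidiagonal average is therefore at most
$$6-M\left(\frac{4w^4}{(1+w^4)^2}-\frac2{(1+w^4)(1+w)}\right)<6-0.3M=-54\,.$$
Hence $c_2(u)<0$. This completes the proof of Theorem \ref{th-dim}. \qed

\section{Final remarks}\label{sec-final}

Theorem \ref{th-adams} concerns all representations of a group, and particular representations may behave better. The argument given for symplectic groups in \cite[\S7]{DBW} needs only self-duality. With one additional observation it applies to the denominator coming from any embedding.

\begin{proposition}\label{prop-selfdual}
Suppose that $V\simeq V^*$ as a representation of $G$. Then $H_G$ is positive, and one can take for $w_1,\dots,w_r$ the degrees of any system of homogeneous generators of the ring of invariants. If $G\subset SL(V)$, then the same holds for $\HH_G$.
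\end{proposition}

\begin{proof}
A real monic polynomial $p$ with all roots on the unit circle is a product of factors $T\pm1$ and $T^2-2cT+1$ with $|c|<1$. Hence $p(1+S)$ has nonnegative coefficients.

By self-duality the characteristic polynomial $p_g$ of each $g\in G$ is of this kind, and $H_G=\av{p_g(xT)/p_g(T)}{G}$ with $xT=1+(\delta+S+\delta S)$. The generators define a finite map $V\to\C^r$. On the $\zeta$-eigenspace of $g$ the $i$-th generator vanishes unless $\zeta^{w_i}=1$. So the dimension of this eigenspace is at most the number of $i$ with $\zeta^{w_i}=1$. It follows that $p_g(T)$ divides $\prod(T^{w_i}-1)$. The quotient is again real and monic, with roots on the unit circle. Thus each element contributes to (\ref{eq-pos}) a polynomial with nonnegative coefficients.

The same argument applies to (\ref{eq-Htilde}), because $V^h$ is a self-dual representation of $C(h)$ and the characteristic polynomial of $g_{|V^h}$ divides $p_g$.
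\end{proof}

Donten-Bury and Weber also hoped to extract from $\HH_G$ a necessary condition for the existence of a crepant resolution. We do not obtain such a condition, but our results show that positivity is not one. It is not sufficient either. The singularity $\C^4/\{\pm1\}$ is terminal and $\mathbb Q$-factorial, so it has no crepant resolution, while both of its classes are positive by Proposition \ref{prop-selfdual}.

Two questions about positivity remain. We do not know whether the word ``stably'' can be removed from Theorem \ref{th-adams}. By Theorem \ref{th-dim} the smallest $n$ for which positivity fails for a subgroup of $SL_n(\C)$ is $4$ or $5$, and we do not know which.

\end{document}
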